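\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\scal}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A shooting argument for the convergence of the elastic flow}
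\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mantegazza and Pozzetta that the elastic flow of a closed curve in $\R^n$ converges smoothly, up to reparametrization, to a critical point of the energy. We compare the unit tangent of a curve with the solution of an ordinary differential equation having the same initial data. By Gronwall's lemma, the gradient inequality needed for convergence then follows from the classical \L ojasiewicz inequality for a single function of $3n+1$ real variables.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge2$ and $\SSS^1=\R/\Z$. By a \emph{curve} we always mean a smooth map $\ga:\SSS^1\to\R^n$ with $\pa_\theta\ga\neq0$ everywhere. We write $ds=|\pa_\theta\ga|\,d\theta$ and $\pa_s=|\pa_\theta\ga|^{-1}\pa_\theta$, and we denote by $L$ the length, by $\tau=\pa_s\ga$ the unit tangent and by $k=\pa_s\tau$ the curvature vector. For a vector field $X$ along $\ga$ we set $\na^\perp X=\pa_sX-\scal{\pa_sX,\tau}\tau$. The elastic energy and its $L^2(ds)$--gradient are
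\[
\sE(\ga)=\int_{\SSS^1}\Bigl(1+\frac12|k|^2\Bigr)\,ds,\qquad\qquad G=\na^\perp\na^\perp k+\frac12|k|^2k-k,
\]
and an \emph{elastic flow} is a smooth family of curves $\ga_t=\ga(t,\cdot)$ satisfying
\begin{equation}\label{eq:flow}
\pa_t\ga=-G.
\end{equation}
Global existence and uniform curvature bounds are due to Polden~\cite{Polden} in the plane and to Dziuk, Kuwert and Sch\"atzle~\cite[Theorem~3.2 and its proof]{DKS} in $\R^n$.

\begin{prop}[\cite{Polden,DKS}]\label{prop:DKS}
Every curve $\ga_0$ is the initial datum of a unique elastic flow defined for all $t\ge0$. Along this flow,
\[
\sup_{t\ge0}\,\|(\na^\perp)^mk\|_{L^2(ds)}<+\infty\qquad\text{for every integer }m\ge0.
\]
\end{prop}

These bounds give convergence only along sequences of times and after translations. They do not prevent the curves from having several limits, or from drifting to infinity. Both possibilities were ruled out by Mantegazza and Pozzetta~\cite[Theorem~1.2]{MP}, whose theorem we prove here in the following form.

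\begin{thm}\label{thm:main}
Let $\ga:[0,+\infty)\times\SSS^1\to\R^n$ be an elastic flow, and let $\tg_t$ be the constant speed reparametrization of $\ga_t$ with the same orientation and with $\tg_t(0)=\ga_t(0)$. Then, as $t\to+\infty$, the curves $\tg_t$ converge in $C^m(\SSS^1,\R^n)$, for every $m\in\N$, to a smooth critical point $\ga_\infty$ of $\sE$. In particular, all the curves $\ga_t$ lie in one compact subset of $\R^n$.
\end{thm}

The proof in~\cite{MP} (see also~\cite{Po,MPP}) follows the method of Simon~\cite{Simon}, in the abstract form given by Chill~\cite{Chill}, which had been applied to open elastic curves in~\cite{DPS}. One computes the second variation of $\sE$, shows that it is Fredholm of index zero, and checks that the gradient is analytic as a map between Banach spaces. This gives a gradient inequality for small normal graphs over a critical point, and one then shows that the flow remains such a graph. Rupp and Spener~\cite{RS} shortened the last part by using constant speed parametrizations. Their gradient inequality is still obtained from the Banach space theory, as is the recent one in~\cite{HSW}. Other approaches need additional hypotheses, such as the finiteness of the set of equilibria at each energy level, assumed by Novaga and Okabe~\cite{NO} for open planar curves.

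Our starting point is that the tangent $\tau$ of \emph{any} curve solves a pendulum equation, up to an error of size $\ep=\|G\|_{L^1(ds)}$. The exact solution with the same initial data is then within distance $O(\ep)$ of $\tau$. It need not be periodic, but it depends on finitely many parameters $z$. Its action, corrected by a boundary term, is an analytic function $F(z)$, and two integrations by parts give
\[
|\na F(z)|=O(\ep),\qquad\qquad F(z)=\sE(\ga)+O(\ep^2).
\]
Hence the \L ojasiewicz inequality passes from $F$ to $\sE$. It does so for all curves with energy close to a given value, whether or not they are close to a critical point, so there is no neighborhood in which the flow has to be trapped.

Apart from basic facts on ordinary differential equations and the Arzel\`a--Ascoli theorem, we use only Proposition~\ref{prop:DKS} and the finite dimensional \L ojasiewicz inequality. The earlier proofs rely on both of these as well. We do not need the second variation, Fredholm operators, analytic maps in Banach spaces, normal graphs or interpolation inequalities.

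\begin{remark}
Several ingredients are borrowed. The relation between elastic curves and the pendulum goes back to Kirchhoff, and the field $J$ of Section~\ref{sec:functional} is the classical conserved force of an elastica, see Langer and Singer~\cite{LS}. The function $F$ is similar to the generating functions used to study periodic orbits, see for instance~\cite{GG}. Transferring the inequality from a finite dimensional function, with a quadratic error in the energy, is also the scheme of~\cite{Simon}, where that function comes from a Lyapunov--Schmidt reduction. In Section~\ref{sec:convergence}, Step~1 is the argument of \L ojasiewicz~\cite{Lo63} and Step~2 is the estimate of Rupp and Spener~\cite{RS}. What we believe to be new is the reduction by means of an initial value problem, in Lemmas~\ref{lem:pendulum} and~\ref{lem:shooting}.
\end{remark}

\begin{remark}
It is asked in~\cite[Remark~1.3]{MP} how the size of the compact set in Theorem~\ref{thm:main} depends on $\ga_0$. Our proof shows that its diameter is bounded in terms of $\sE(\ga_0)$ and $n$ alone, although the bound is not explicit. See Remark~\ref{rem:uniform}.
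\end{remark}

\section{The elastic functional}\label{sec:functional}

Since a curve is closed, its unit tangent has mean zero with respect to $ds$. Therefore $1\le\int_{\SSS^1}|k|\,ds\le(2L\sE(\ga))^{1/2}$, and
\begin{equation}\label{eq:length}
\frac{1}{2\sE(\ga)}\le L\le\sE(\ga).
\end{equation}
Every normal field $X$ satisfies $\pa_sX=\na^\perp X-\scal{X,k}\tau$. Applying this to $\na^\perp k$ and to $k$, we see that the field
\[
J=\na^\perp k+\Bigl(\frac12|k|^2-1\Bigr)\tau
\]
satisfies
\begin{equation}\label{eq:J}
\pa_sJ=G,\qquad\pa_s^2\tau=J-\Bigl(\frac32|k|^2-1\Bigr)\tau,\qquad\frac12|k|^2=1+\scal{J,\tau}.
\end{equation}

For completeness, we recall why $G$ is the gradient of $\sE$. If a family of curves has velocity $X$, then $\pa_t\,ds=\scal{\tau,\pa_sX}\,ds$, whence $\pa_t\tau=\na^\perp X$ and $\pa_tk=\pa_s\na^\perp X-\scal{\tau,\pa_sX}k$. Integrating by parts,
\[
\frac{d}{dt}\sE=\int_{\SSS^1}\scal{k,\pa_s\na^\perp X}+\Bigl(1-\frac12|k|^2\Bigr)\scal{\tau,\pa_sX}\,ds=-\int_{\SSS^1}\scal{J,\pa_sX}\,ds=\int_{\SSS^1}\scal{G,X}\,ds.
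\]
Thus the critical points of $\sE$ are the curves with $G=0$. As $G$ is normal, along an elastic flow we have
\begin{equation}\label{eq:evolution}
\frac{d}{dt}\sE(\ga_t)=-\|G\|_{L^2(ds)}^2,\qquad\qquad\pa_t\,ds=\scal{k,G}\,ds.
\end{equation}

We now read~\eqref{eq:J} as the equation of motion of a particle in $\R^n$, with the arclength as time. For $u,a\in\R^n$, define the potential
\[
U(u,a)=e^{1-|u|^2}+\scal{a,u}\,e^{\frac32(1-|u|^2)}.
\]
Only two of its properties matter. First, $U$ is real analytic and, as long as $a$ stays in a bounded set, $U$ and each of its derivatives are bounded. Second,
\begin{equation}\label{eq:U}
U=1+\scal{a,u},\qquad\na_aU=u,\qquad\na_uU=a-\bigl(2+3\scal{a,u}\bigr)u\qquad\text{if }|u|=1.
\end{equation}
Here and in the next section we regard $\tau$ as an $L$--periodic function of $s$, and primes denote derivatives in $s$.

\begin{lemma}\label{lem:pendulum}
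Let $\ga$ be a curve, let $\ep=\|G\|_{L^1(ds)}$ and let $a=\frac1L\int_0^LJ\,ds$. Then $|a|\le3\sE(\ga)/L$, and
\begin{gather}
\int_0^L\Bigl(\frac12|\tau'|^2+U(\tau,a)\Bigr)\,ds=\sE(\ga),\qquad\qquad\int_0^L\na_aU(\tau,a)\,ds=0,\label{eq:exact}\\
|\tau''-\na_uU(\tau,a)|\le4\ep,\qquad\qquad\Bigl|\frac12|\tau'|^2-U(\tau,a)\Bigr|\le\ep.\label{eq:approx}
\end{gather}
\end{lemma}

\begin{proof}
We use $\int_0^L\tau\,ds=0$. Integrating the second identity in~\eqref{eq:J} gives $La=\frac32\int_0^L|k|^2\tau\,ds$, hence the bound on $a$, while~\eqref{eq:exact} follows at once from~\eqref{eq:U}. By~\eqref{eq:U}, the last two identities in~\eqref{eq:J} say that
\[
\tau''=\na_uU(\tau,J),\qquad\qquad\frac12|\tau'|^2=U(\tau,J).
\]
Since $J'=G$, we have $|J-a|\le\ep$ everywhere. Replacing $J$ by $a$ and using~\eqref{eq:U} once more, we obtain~\eqref{eq:approx}.
\end{proof}

\section{A gradient inequality by shooting}\label{sec:inequality}

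We recall the classical inequality of \L ojasiewicz~\cite{Lo63,Lo65}, a proof of which can also be found in~\cite[Theorem~1]{Feehan}.

\begin{prop}[\cite{Lo63,Lo65}]\label{prop:Lo}
Let $F:\R^N\to\R$ be real analytic and let $z_0\in\R^N$. There are $C>0$ and $\al\in(0,1/2]$ such that $|F(z)-F(z_0)|^{1-\al}\le C|\na F(z)|$ for all $z$ in an open neighborhood of $z_0$.
\end{prop}

It follows that, given a compact set $Q\subseteq\R^N$ and $c\in\R$, there are $C_1>0$ and $\al,\de\in(0,1/2]$ such that
\begin{equation}\label{eq:Lo}
|F(z)-c|^{1-\al}\le C_1|\na F(z)|\qquad\text{for all }z\in Q\text{ with }|F(z)-c|\le2\de.
\end{equation}
Indeed, cover $Q\cap\{F=c\}$ by finitely many of these neighborhoods, take the largest $C$ and the smallest $\al$, and choose $\de$ so small that $|F-c|>2\de$ on the remaining compact part of $Q$.

\begin{defn}
Given $\xi,\eta,a\in\R^n$, let $w:\R\to\R^n$ be the solution of
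\begin{equation}\label{eq:ODE}
w''=\na_uU(w,a),\qquad w(0)=\xi,\qquad w'(0)=\eta.
\end{equation}
For $z=(\xi,\eta,a,\ell)\in\R^{3n+1}$, we set
\[
F(z)=\int_0^\ell\Bigl(\frac12|w'|^2+U(w,a)\Bigr)\,ds-\scal{\eta,w(\ell)-\xi}.
\]
\end{defn}

The solution $w$ exists on all of $\R$, because $\na_uU(\cdot,a)$ is Lipschitz. Solutions of an analytic differential equation depend analytically on time, initial data and parameters (see~\cite[Chapter~1]{CL}), so $F$ is real analytic on $\R^{3n+1}$.

\begin{lemma}\label{lem:shooting}
For every $M>0$ there are a compact set $Q\subseteq\R^{3n+1}$ and a constant $C_0\ge1$ with the following property. If $\ga$ is a curve with $\sE(\ga)\le M$ and $\ep=\|G\|_{L^1(ds)}\le1$, then some $z\in Q$ satisfies
\[
|\na F(z)|\le C_0\,\ep,\qquad\qquad|F(z)-\sE(\ga)|\le C_0\,\ep^2.
\]
\end{lemma}

\begin{proof}
Put the origin of the arclength at a point where $|k|$ is minimal, so that $|\tau'(0)|^2\le2\sE(\ga)/L$. With $a$ as in Lemma~\ref{lem:pendulum}, we choose
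\[
z=(\xi,\eta,a,\ell)=(\tau(0),\tau'(0),a,L).
\]
By~\eqref{eq:length}, this point lies in
\[
Q=\bigl\{|\xi|\le1,\ |\eta|\le2M,\ |a|\le6M^2,\ 0\le\ell\le M\bigr\}.
\]
In the rest of the proof, $C$ and the constants implied by $O(\cdot)$ depend only on $M$ and $n$.

Let $w$ solve~\eqref{eq:ODE} and set $h=w-\tau$. Then $h(0)=h'(0)=0$, and $|h''|\le C|h|+4\ep$ by~\eqref{eq:approx}. Gronwall's lemma gives
\begin{equation}\label{eq:Gronwall}
|h|+|h'|\le C\ep\qquad\text{on }[0,L].
\end{equation}
Moreover, as $\tau$ is $L$--periodic, $w(L)-\xi=h(L)$ and $w'(L)-\eta=h'(L)$.

\smallskip\noindent\emph{The gradient of $F$.}
Let a dot denote the partial derivative with respect to one of the $3n$ coordinates of $(\xi,\eta,a)$. Integrating by parts and using~\eqref{eq:ODE}, we find
\begin{align*}
\dot F(z)&=\int_0^L\scal{w',\dot w'}+\scal{\na_uU(w,a),\dot w}+\scal{\na_aU(w,a),\dot a}\,ds-\scal{\dot\eta,h(L)}-\scal{\eta,\dot w(L)-\dot\xi}\\
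&=\scal{h'(L),\dot w(L)}-\scal{\dot\eta,h(L)}+\int_0^L\scal{\na_aU(w,a),\dot a}\,ds.
\end{align*}
The vector $\dot w(\ell)$ is a continuous function of $z$, hence it is bounded on $Q$. So the first two terms are $O(\ep)$, by~\eqref{eq:Gronwall}. The integral is $O(\ep)$ as well, since by~\eqref{eq:exact} it vanishes when $w$ is replaced by $\tau$. The remaining partial derivative is
\begin{align*}
\pa_\ell F(z)&=\frac12|w'(L)|^2+U(w(L),a)-\scal{\eta,w'(L)}\\
&=\frac12|h'(L)|^2+\Bigl[U(\xi+h(L),a)-U(\xi,a)\Bigr]+\Bigl[U(\xi,a)-\frac12|\eta|^2\Bigr],
\end{align*}
which is $O(\ep)$ by~\eqref{eq:Gronwall} and by the second inequality in~\eqref{eq:approx} at $s=0$.

\smallskip\noindent\emph{The value of $F$.}
By~\eqref{eq:exact},
\[
F(z)-\sE(\ga)=\int_0^L\Bigl(\scal{\tau',h'}+\frac12|h'|^2+U(\tau+h,a)-U(\tau,a)\Bigr)\,ds-\scal{\eta,h(L)}.
\]
Since $h(0)=0$ and $\tau'(L)=\eta$, the boundary term cancels when we integrate $\scal{\tau',h'}$ by parts. Taylor's formula for $U$ then yields
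\[
F(z)-\sE(\ga)=\int_0^L\Bigl(\scal{\na_uU(\tau,a)-\tau'',h}+\frac12|h'|^2+O(|h|^2)\Bigr)\,ds,
\]
and this is $O(\ep^2)$ by~\eqref{eq:approx} and~\eqref{eq:Gronwall}.
\end{proof}

\begin{prop}\label{prop:gradient}
For every $c\ge0$ there are $C>0$ and $\al,\de\in(0,1/2]$ such that every curve $\ga$ with $|\sE(\ga)-c|<\de$ satisfies
\[
|\sE(\ga)-c|^{1-\al}\le C\,\|G\|_{L^1(ds)}.
\]
\end{prop}

\begin{proof}
Take $Q$ and $C_0$ from Lemma~\ref{lem:shooting} with $M=c+1$, and then $C_1,\al,\de$ from~\eqref{eq:Lo}. Let $|\sE(\ga)-c|<\de$ and $\ep=\|G\|_{L^1(ds)}$. If $C_0\ep^2>\de$, then $|\sE(\ga)-c|^{1-\al}\le1\le(C_0/\de)^{1/2}\ep$. Otherwise $\ep\le1$, and the point $z$ given by the lemma satisfies $|F(z)-c|\le2\de$. As $1/2\le1-\al<1$, we conclude that
\[
|\sE(\ga)-c|^{1-\al}\le|F(z)-c|^{1-\al}+(C_0\ep^2)^{1-\al}\le(C_1+1)\,C_0\,\ep.\qedhere
\]
\end{proof}

\section{Convergence of the elastic flow}\label{sec:convergence}

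\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=\sE(\ga_0)$ and let $g(t)$ be the norm $\|G\|_{L^2(ds)}$ at time $t$. By~\eqref{eq:evolution}, the energy is nonincreasing and tends to some $c\ge0$. By~\eqref{eq:length}, we have $1/(2M)\le L\le M$ at all times.

\smallskip\noindent\emph{Step 1. The function $g$ is integrable on $[0,+\infty)$.}
If $\sE(\ga_t)=c$ at some time, then $g$ vanishes from that time on. Otherwise, for large $t$, Proposition~\ref{prop:gradient} and the Cauchy--Schwarz inequality give $0<(\sE(\ga_t)-c)^{1-\al}\le C\sqrt M\,g(t)$. Hence, by~\eqref{eq:evolution},
\begin{equation}\label{eq:decay}
-\frac{d}{dt}\bigl(\sE(\ga_t)-c\bigr)^\al=\al\,\bigl(\sE(\ga_t)-c\bigr)^{\al-1}g(t)^2\ge\frac{\al}{C\sqrt M}\,g(t),
\end{equation}
and the claim follows by integration.

\smallskip\noindent\emph{Step 2. The curves $\tg_t$ converge in $L^2$.}
For $\theta\in[0,1]$, let $\si(t,\theta)\in[0,1]$ be the length of $\ga_t|_{[0,\theta]}$ divided by $L$, so that $\tg(t,\si(t,\theta))=\ga(t,\theta)$. By the second formula in~\eqref{eq:evolution}, both $|\pa_t(L\si)|$ and $|dL/dt|$ are at most $\int_{\SSS^1}|k|\,|G|\,ds\le\sqrt{2M}\,g$. Therefore $|L\,\pa_t\si|\le2\sqrt{2M}\,g$. The chain rule gives
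\[
(\pa_t\tg)(t,\si(t,\theta))=-G(t,\theta)-L\,\pa_t\si(t,\theta)\,\tau(t,\theta).
\]
Since $d\si=ds/L$ and $1/L\le2M$, we obtain
\begin{equation}\label{eq:speed}
\|\pa_t\tg\|_{L^2(d\si)}\le3\sqrt{2M}\,g(t).
\end{equation}
By Step~1, the family $(\tg_t)_{t\ge0}$ is bounded in $L^2(\SSS^1,\R^n)$ and converges there to some $\ga_\infty$, as $t\to+\infty$.

\smallskip\noindent\emph{Step 3. The convergence is smooth.}
A normal field $X$ satisfies $\bigl|\pa_s|X|\bigr|\le|\na^\perp X|$ almost everywhere, hence
\[
\max|X|\le L^{-1/2}\|X\|_{L^2(ds)}+L^{1/2}\|\na^\perp X\|_{L^2(ds)}.
\]
By Proposition~\ref{prop:DKS}, each field $(\na^\perp)^mk$ is thus bounded uniformly in time. The rules $\pa_s\tau=k$ and $\pa_sX=\na^\perp X-\scal{X,k}\tau$ show inductively that $\pa_s^m\ga$ is a polynomial in $\tau$ and these fields, for every $m\ge1$. Consequently, $\pa_\si^m\tg=L^m\pa_s^m\ga$ is bounded uniformly in time. Together with the $L^2$ bound of Step~2, this shows that $(\tg_t)_{t\ge0}$ is bounded in every $C^m$. In particular, all the curves lie in one compact set.

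By the Arzel\`a--Ascoli theorem, the family is precompact in every $C^m$, and by Step~2 its only limit point as $t\to+\infty$ is $\ga_\infty$. So $\ga_\infty$ is smooth and $\tg_t\to\ga_\infty$ in every $C^m$. The limit is regular, because $|\pa_\si\tg_t|=L\ge1/(2M)$. Finally, $g(t)$ converges to the $L^2(ds)$--norm of the gradient of $\sE$ at $\ga_\infty$. As $g$ is integrable, this norm is zero, that is, $\ga_\infty$ is a critical point.
\end{proof}

\begin{remark}\label{rem:uniform}
For every $M>0$ there is $R=R(M,n)$ such that every elastic flow with $\sE(\ga_0)\le M$ stays within distance $R$ of the point $\ga_0(0)$.

To see this, cover $[0,M]$ by finitely many intervals $(c_j-\de_j,c_j+\de_j)$ given by Proposition~\ref{prop:gradient}, with constants $C_j$ and $\al_j$. The times at which $\sE(\ga_t)-c_j$ lies in $(0,\de_j)$ form an interval, and so do those at which it lies in $(-\de_j,0)$. On each of these two intervals the function $|\sE(\ga_t)-c_j|^{\al_j}$ is monotone with values in $[0,1]$, so the computation~\eqref{eq:decay} bounds the integral of $g$ by $C_j\sqrt M/\al_j$. The times at which $\sE(\ga_t)=c_j$ contribute nothing to this integral, by~\eqref{eq:evolution}. Hence $\int_0^{+\infty}g\,dt$ is bounded in terms of $M$ and $n$. By~\eqref{eq:speed}, the same holds for the displacement of the barycenter $\int_{\SSS^1}\tg_t\,d\si$, and every point of $\ga_t$ is within distance $L\le M$ of this barycenter.
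\end{remark}

\begin{remark}[What is the role of the boundary term in $F$?]
The solution $w$ may fail to close up by an amount of order $\ep$, so its action alone is only guaranteed to agree with $\sE(\ga)$ up to $O(\ep)$. An error of this size would allow only the exponent $\al=0$ in Proposition~\ref{prop:gradient}, which is of no use in~\eqref{eq:decay}. Subtracting $\scal{\eta,w(\ell)-\xi}$ removes the linear part of the error and, at the same time, makes $\na F(z)$ small. This is why we never have to solve a periodic boundary value problem, which is the point where Fredholm theory enters the earlier proofs.
\end{remark}

\end{document}
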